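\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The LAN expansion for discretely observed diffusions\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion with unknown drift and unknown diffusion coefficient is recorded at times $0,\Delta,\dots,n\Delta$, with $\Delta>0$ fixed. We prove that local asymptotic normality (LAN) holds at every positive recurrent scalar diffusion. No smoothness, uniform ellipticity, compactness or spectral gap is needed, and the information in bounded directions is controlled by an absolute constant. In dimension $d\ge2$ we prove LAN for measurable coefficients on arbitrary domains, under a sector condition and a logarithmic moment condition. Examples show that the unconditional statement is false for every $d\ge2$, and that for $d\ge3$ the power of the logarithm cannot be lowered. The proofs use a bound for complex Green functions in one dimension and a dimension-free bound of Fisher information by mutual information.
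\end{abstract}

\section{Introduction}

Let $(X_t:t\ge0)$ be an ergodic diffusion, for instance a solution of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t,
\end{equation}
whose coefficients are unknown functions. We observe
\[
X^{(n)}=(X_0,X_\Delta,\dots,X_{n\Delta})
\]
for a fixed $\Delta>0$ and ask when this low frequency experiment is locally asymptotically normal as $n\to\infty$. This property underlies the convolution and local minimax theorems of semiparametric statistics.

For scalar diffusions reflected on $[0,1]$, minimax rates are due to Gobet, Hoffmann and Rei\ss{} \cite{ghr} and posterior contraction rates to Nickl and S\"ohl \cite{ns}. The nonparametric LAN expansion was proved by Wang \cite[Theorem 2]{wang}. There the state space is $[0,1]$, the coefficient $a=1$ is known, and both the drift and its perturbation are $C^1$ and vanish at the boundary. Nickl \cite{nickl} studied a multi-dimensional model with unknown diffusivity. For that model Giordano and Wang \cite{gw} proved Fr\'echet differentiability of the transition densities, and hence differentiability in quadratic mean, for $C^2$ diffusivities on smooth bounded convex domains with $d\le3$. In all these settings the transition densities are bounded above and away from zero. For parametric models at high frequency, see Gobet \cite{gobet}.

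Square integrable changes of the drift alone can be approached through Girsanov's theorem and the preservation of LAN under loss of information \cite{lcy}. This route is closed when $a$ changes, or when the drift changes by a distribution, since the laws of the paths are then no longer equivalent.

We treat both coefficients jointly, with the following results.
\begin{itemize}
\item If $d=1$, LAN holds at \emph{every} positive recurrent diffusion (Theorem \ref{lan}). The interval, the scale function and the finite speed measure are arbitrary. The directions include all bounded measurable changes of log-speed and log-scale density, combined with square integrable changes of the drift.
\item If $d\ge2$, the same expansion holds on any domain, for measurable and possibly non-reversible coefficients, provided that a sector condition holds and that the logarithm of the local ellipticity constants is integrable.
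\item For each $d\ge2$ there is an ergodic diffusion at which LAN fails in a bounded direction. For $d\ge3$ it can be taken reversible, with all powers $p<1$ of that logarithm integrable (Theorem \ref{sharp}).
\end{itemize}

The difficulty is to differentiate the \emph{square root} of a transition density for which no useful lower bound is available. By Glaeser's inequality for non-negative functions \cite{glaeser}, it suffices to extend the density holomorphically to complex coefficients with a bound in $L^1$. The principle that smoothness in $L^1$ controls Fisher information is that of Uglanov's lemma, see \cite{bogachev}, and complex perturbations of uniformly elliptic heat kernels were studied by Auscher \cite{auscher}. The new point for $d=1$ is that the $L^1$ bound holds with an absolute constant (Lemma \ref{green}).

For $d\ge2$ we obtain such a bound only locally, and we control the tails by entropy. Bogachev, R\"ockner and Shaposhnikov \cite{brs} bounded the relative entropy of two diffusions by an entropy production, which diverges at time zero when the diffusion matrices differ. Ren and Wang \cite{rw} removed the divergence for Lipschitz diffusion matrices by splitting the time interval and coupling on its first part. A related use of entropy for random walks is in \cite{bdky}. We also split the interval, but treat its first half by time reversal, which requires no regularity.

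Section \ref{s2} contains the results and derives LAN from differentiability in quadratic mean. The latter is proved in Section \ref{s3}, using kernel estimates from Section \ref{s4}. The counterexamples are in Section \ref{s5}.

\section{Main results}\label{s2}

\subsection{A general diffusion model}

Rough diffusions are best described by a pair $\theta=(\mu,A)$, corresponding to the generator $\cL=\mu^{-1}\operatorname{div}(A\nabla\,\cdot\,)$ on a set $\cO\subseteq\mathbb R^d$. Write $S=(A+A^T)/2$. For a complex vector $\xi$ and a matrix field $B$, put
\[
|\xi|_S^2=\bar\xi\cdot S\xi,\qquad \|B\|_S=\operatorname*{ess\,sup}_{\cO}|S^{-1/2}BS^{-1/2}|_{\rm op},\qquad \kappa=\|A\|_S .
\]
The parameter space $\Theta$ is defined as follows.
\begin{itemize}
\item For $d=1$, $\cO$ is any non-degenerate interval, with or without its endpoints. The measure $\mu$ is finite and has full support, and $A:\cO\to(0,\infty)$ is measurable with $1/A$ integrable on compact subsets of $\cO$. Here $\kappa=1$.
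\item For $d\ge2$, $\cO$ is open and connected. The measure $\mu$ is finite and has a density, also written $\mu$. The real matrix field $A$ is measurable, $S$ is positive definite, and $\mu,1/\mu,S,S^{-1}$ are locally bounded. We require the sector condition $\kappa<\infty$, which is automatic in the reversible case $A=S$.
\end{itemize}
Let $\cV$ be the Hilbert space of $u\in W^{1,1}_{\rm loc}$ (absolutely continuous on compact subintervals if $d=1$) with
\[
\|u\|_\cV^2=\int|u|^2d\mu+\int|\nabla u|_S^2\,dx<\infty .
\]
Set $\langle u,v\rangle=\int uv\,d\mu$ and $\cE(u,v)=\int\nabla v\cdot A\nabla u\,dx$. This form is closed and sectorial, so $\cE(u,v)=-\langle\cL u,v\rangle$ defines the generator of an analytic semigroup $P_t=P_{t,\theta}$ on $L^2(\mu)$. Since $\cE(u^+,u^-)=0$ and $1\in\cV$, both $P_t$ and its adjoint $P_t^*$ are Markov operators; see \cite[Chapters 1--2]{ouhabaz}. The process is reflected wherever it reaches the boundary. Multiplying $\theta$ by a constant does not change $P_t$, and at the base point we always normalise $\mu(\cO)=1$.

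For $d=1$ this is the diffusion with speed measure $\mu$ and scale function $\int1/A$. Every positive recurrent regular diffusion takes this form, with $A=1$, once the observations are put in natural scale \cite{im,fukushima}. Equation \eqref{sde} with $a>0$ and $(1+|b|)/a$ locally integrable corresponds to
\begin{equation}\label{dict}
A=\exp\int^{\,\cdot} b/a,\qquad \mu=A/a .
\end{equation}

For $d\ge2$ one more condition is used. Let $\Lambda(x)$ be the least $R\ge2$ such that $|x|\le R$, the open ball $\mathsf B(x,1/R)$ lies in $\cO$, and $\mu$ and the eigenvalues of $S$ lie in $[1/R,R]$ almost everywhere on that ball. The function $\Lambda$ is finite and lower semicontinuous. The condition is
\begin{equation}\label{L}
\int\log\Lambda\,d\mu<\infty. \tag{L}
\end{equation}
It holds on a bounded Lipschitz domain if $\mu$ and $S$ are bounded above and below. On $\mathbb R^d$, with $\mu=e^{-U}$ and $S/\mu$ bounded above and below, it holds if $|U(x)|+\log(1+|x|+\sup_{\mathsf B(x,1)}|\nabla U|)$ is $\mu$-integrable.

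\subsection{Differentiability of the transition densities}

Let $\mathbb H$ be the space of real measurable pairs $h=(f,B)$ with finite norm $\|h\|=\max(\|f\|_\infty,\|B\|_S)$. For $\|h\|<1$, put
\[
\theta+h=\big((1+f)\mu,\ A+B\big)\in\Theta .
\]
For a parameter $\theta'\in\Theta$ whose measure is equivalent to $\mu$, let $p_{\theta'}(x,y)$ be the density of $P_{\Delta,\theta'}(x,dy)$ with respect to $\mu(dy)$. It exists and is positive almost everywhere (Section \ref{prelim}). Let $Q=p_\theta\,\mu\otimes\mu$ be the stationary law of $(X_0,X_\Delta)$, and let $\mathcal I$ be the mutual information of $X_0$ and $X_{\Delta/4}$ in stationarity.

\begin{thm}\label{dqm}
Let $\theta\in\Theta$ and $\Delta>0$. If $d\ge2$, assume \eqref{L}. There is a bounded linear score operator $\dot\ell:\mathbb H\to L^2(Q)$ such that, whenever $h_\epsilon\to h$ in $\mathbb H$ as $\epsilon\to0$,
\[
\frac{\sqrt{p_{\theta+\epsilon h_\epsilon}}-\sqrt{p_\theta}}{\epsilon}\longrightarrow\frac12\,\dot\ell h\,\sqrt{p_\theta}\qquad\text{in }L^2(\mu\otimes\mu).
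\]
With an absolute constant $C$,
\[
\|\dot\ell h\|_{L^2(Q)}^2\le
\begin{cases}C\|h\|^2,&d=1,\\ C\kappa^2(1+\mathcal I)\|h\|^2<\infty,&d\ge2.\end{cases}
\]
\end{thm}

The score is given explicitly by \eqref{duhamel} and \eqref{score}.

On unbounded domains, natural changes of the drift alter $\log\mu$ by an unbounded function. To include them, let $\mathbb G$ be the space of real, locally bounded $g\in W^{1,1}_{\rm loc}$ (continuous if $d=1$) with $\cE(g):=\int|\nabla g|_S^2dx<\infty$. The parameter $e^g\theta=(e^g\mu,e^gA)$ has the same diffusion coefficient as $\theta$ and the additional drift $\mu^{-1}A^T\nabla g$. The usual Girsanov bound takes the following form, for which \eqref{L} is not needed.

\begin{prop}\label{drift}
If $\theta\in\Theta$, $g\in\mathbb G$ and $e^g\in L^1(\mu)$, then
$\|\sqrt{p_{e^g\theta}}-\sqrt{p_\theta}\|^2_{L^2(\mu\otimes\mu)}\le\frac14\kappa^2\Delta\,\cE(g)$.
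\end{prop}

\subsection{LAN expansion}

For bounded $g\in\mathbb G$, the two preceding results give $\|\dot\ell(g,gA)\|_{L^2(Q)}^2\le\kappa^2\Delta\cE(g)$. For any $g\in\mathbb G$, the truncations $g^K=(-K)\vee(g\wedge K)$ satisfy $\cE(g-g^K)\to0$. We may therefore define
\[
\dot\ell[h,g]=\dot\ell h+\lim_{K\to\infty}\dot\ell(g^K,g^KA),\qquad \|(h,g)\|_{LAN}=\|\dot\ell[h,g]\|_{L^2(Q)},
\]
and $\dot\ell[h,g]$ is linear in $(h,g)$. The local alternatives are
\begin{equation}\label{alt}
\theta_n=e^{g_n/\sqrt n}\big(\theta+h_n/\sqrt n\big),\qquad \|h_n-h\|\to0,\quad \cE(g_n-g)\to0,
\end{equation}
where $h_n,h\in\mathbb H$, $g_n,g\in\mathbb G$ and $e^{g_n/\sqrt n}\in L^1(\mu)$, so that $\theta_n\in\Theta$ for large $n$.

Let $\PP^n_\theta$ be the law of $X^{(n)}$ with $X_0\sim\mu$. Let $\PP^n_{\theta_n}$ be its law under $\theta_n$, with any initial laws $\pi_n\ll\mu$ converging to $\mu$ in total variation. One may take $\pi_n=\mu$. If $\|g_n\|_\infty=o(\sqrt n)$, one may also take the invariant law of $\theta_n$.

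\begin{thm}[LAN expansion]\label{lan}
Let $\theta\in\Theta$ and $\Delta>0$. If $d\ge2$, assume \eqref{L}. For every sequence \eqref{alt}, under $\PP_\theta^n$,
\[
\log\frac{d\PP^n_{\theta_n}}{d\PP^n_\theta}=\frac1{\sqrt n}\sum_{i=1}^n\dot\ell[h,g](X_{(i-1)\Delta},X_{i\Delta})-\frac12\|(h,g)\|^2_{LAN}+o_{\PP}(1),
\]
and the first term on the right converges in law to $N(0,\|(h,g)\|_{LAN}^2)$.
\end{thm}

In terms of the coefficients of \eqref{sde}, this gives the following.

\begin{cor}\label{cor}
Let $d=1$, let $a>0$, let $(1+|b|)/a$ be locally integrable, and let $\mu$ from \eqref{dict} be finite. Let $k$ and $\beta$ be measurable, with $k$ bounded and $\int(\beta-kb)^2a^{-1}d\mu<\infty$. The LAN expansion holds for the alternatives
\[
b_n=b+\beta/\sqrt n,\qquad a_n=(1+k/\sqrt n)\,a,
\]
provided their speed measures are finite for large $n$.
\end{cor}

\begin{proof}
By \eqref{dict}, these alternatives are of the form \eqref{alt}, with $h_n=(-k/(1+k/\sqrt n),0)$ and $g_n'=(\beta-kb)/a_n$.
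\end{proof}

Theorem 2 of \cite{wang} is the case $\cO=[0,1]$, $a=1$, $k=0$ and $b,\beta\in C_0^1$. Even in that model, Theorem \ref{lan} allows $b$ and $\beta$ to be distributional derivatives of arbitrary bounded measurable functions: if $\beta=f'$, take $h=(f,fA)$. In particular it contains the extension to $H^1$ suggested in \cite[Section 2.1]{wang}.

\subsection{Non-degeneracy and sharpness of Theorem \ref{lan}}

In the reversible case, and so always when $d=1$, every bounded direction that changes the generator carries information.

\begin{prop}\label{inj}
In the setting of Theorem \ref{dqm}, let $A$ and $B$ be symmetric. Then $\dot\ell(f,B)=0$ if and only if $(f,B)$ is a constant multiple of $(1,A)$.
\end{prop}

One would like Theorem \ref{lan} to be unconditional in every dimension. It is not. Consider the direction $h=(-1,0)$, for which $\theta_n=\theta+h/\sqrt n$ is the original stationary process sampled with step $\Delta_n=\Delta/(1-n^{-1/2})$.

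\begin{thm}\label{sharp}
In each of the following cases, and for every $\Delta>0$, the total variation distance between $\PP^n_\theta$ and $\PP^n_{\theta_n}$ tends to one. Hence contiguity and LAN fail.
\begin{enumerate}
\item For any $d\ge3$, a suitable reversible $\theta=(dx,\alpha I)\in\Theta$ on $(0,1)^d$, which satisfies $\int(\log\Lambda)^pd\mu<\infty$ for all $0<p<1$.
\item For $d=2$, the diffusion $dX_t=(iX_t+\nabla\log\mu(X_t))dt+\sqrt2dW_t$ on $\mathbb R^2=\mathbb C$ with $\mu\propto(1+|x|^2)^{-2}$, which satisfies \eqref{L} and every requirement on $\Theta$ except $\kappa<\infty$.
\end{enumerate}
\end{thm}

We leave open whether \eqref{L} can be dropped when $d=2$ and $\kappa<\infty$.

\subsection{Proof of the LAN expansion}

We deduce Theorem \ref{lan} from Theorem \ref{dqm} and Proposition \ref{drift}, which are proved in Section \ref{s3}.

\emph{1. Differentiability along $\theta_n$.} Fix $K$ and put $\theta_n^K=e^{g^K/\sqrt n}(\theta+h_n/\sqrt n)$. Then $\theta^K_n=\theta+h^K_n/\sqrt n$ with $h_n^K\to h+(g^K,g^KA)$, so Theorem \ref{dqm} applies to $\theta_n^K$. The measure, the symmetric part and the sector constant of $\theta_n^K$ agree with those of $\theta$ up to factors $1+o(1)$. Proposition \ref{drift}, at the base point $\theta_n^K$ and for the function $(g_n-g^K)/\sqrt n$, therefore gives
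\[
\limsup_{n\to\infty}\ n\big\|\sqrt{p_{\theta_n}}-\sqrt{p_{\theta_n^K}}\big\|^2_{L^2(\mu\otimes\mu)}\le\tfrac14\kappa^2\Delta\,\cE(g-g^K).
\]
Letting $K\to\infty$, we obtain $\sqrt n(\sqrt{p_{\theta_n}}-\sqrt{p_\theta})\to\frac12\dot\ell[h,g]\sqrt{p_\theta}$ in $L^2(\mu\otimes\mu)$.

\emph{2. The expansion.} The rest is Le Cam's argument for Markov chains, as in \cite{roussas}. Under $\theta$ the chain is stationary, and it is ergodic because $p_\theta>0$. Let $Y_i$ and $W_{ni}$ be the values of $\dot\ell[h,g]$ and $\sqrt{p_{\theta_n}/p_\theta}-1$ at $(X_{(i-1)\Delta},X_{i\Delta})$. Put $\sigma^2=\E Y_1^2$, and let $\E_{i-1}$ denote expectation given $X_0,\dots,X_{(i-1)\Delta}$.

By Step 1, $r_{ni}=W_{ni}-Y_i/(2\sqrt n)$ satisfies $n\E r_{n1}^2\to0$. Since $\E_{i-1}(1+W_{ni})^2=1$, we have $2\E_{i-1}W_{ni}=-\E_{i-1}W_{ni}^2$. Multiplying by $\sqrt n$ and passing to the limit gives $\E_{i-1}Y_i=0$. Replacing $W_{ni}$ by $Y_i/(2\sqrt n)$ and using the ergodic theorem shows that, in probability,
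\[
\sum_iW_{ni}^2\to\frac{\sigma^2}4,\qquad\sum_i\E_{i-1}W_{ni}^2\to\frac{\sigma^2}4,\qquad\max_i|W_{ni}|\to0 .
\]
The martingale $\sum_i(r_{ni}-\E_{i-1}r_{ni})$ tends to zero in $L^2$. Hence $2\sum_iW_{ni}=n^{-1/2}\sum_iY_i-\sigma^2/4+o_\PP(1)$, and
\[
2\sum_i\log(1+W_{ni})=2\sum_iW_{ni}-(1+o_\PP(1))\sum_iW_{ni}^2=\frac1{\sqrt n}\sum_iY_i-\frac{\sigma^2}2+o_\PP(1).
\]
The initial term $\log(d\pi_n/d\mu)(X_0)$ is $o_\PP(1)$. Finally, stationary ergodic martingale differences with variance $\sigma^2$ satisfy $n^{-1/2}\sum_iY_i\to N(0,\sigma^2)$ in law \cite{billingsley}. \qed

\section{Local approximation in quadratic mean}\label{s3}

\subsection{Preliminaries and notation}\label{prelim}

\subsubsection{Complex coefficients}

Put $\rho=\frac12(\frac\pi2-\arccos\kappa^{-1})\in(0,\frac\pi4]$ and $c=\frac12\sin(\rho/2)<\frac12$. For $d=1$ these are absolute constants. The number $\bar\xi\cdot A\xi$ has real part $|\xi|_S^2$ and argument at most $\frac\pi2-2\rho$ in modulus. Given $\lambda\ne0$ with $|\arg\lambda|\le\frac\pi2+\rho$, let $\omega=e^{-3i\rho/2}$ if $\arg\lambda\ge0$ and $\omega=e^{3i\rho/2}$ otherwise. Both $\omega\lambda$ and $\omega\,\bar\xi\cdot A\xi$ then have argument at most $\frac\pi2-\frac\rho2$ in modulus. So for every \emph{complex} $h=(f,B)$ with $\|h\|<c$,
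\begin{equation}\label{sector}
\Re[\omega\lambda(1+f)]\ge c|\lambda|,\qquad\Re[\omega\,\bar\xi\cdot(A+B)\xi]\ge c|\xi|_S^2 .
\end{equation}
By the Lax--Milgram lemma, for each $\varphi\in\cV^*$ there is a unique $u=\cR_h(\lambda)\varphi\in\cV$ with
\begin{equation}\label{res}
\lambda\langle(1+f)u,v\rangle+\int\nabla v\cdot(A+B)\nabla u\,dx=\varphi(v),\qquad v\in\cV .
\end{equation}
The operator $\cR_h(\lambda)$ is holomorphic in $(h,\lambda)$. Its norm is at most $c^{-1}\max(1,|\lambda|^{-1})$ from $\cV^*$ to $\cV$, and at most $(c|\lambda|)^{-1}$ on $L^2(\mu)\subset\cV^*$.

Let $\Gamma_t$ be the upward oriented boundary of $\{|\arg\lambda|<\frac\pi2+\rho,\ |\lambda|>1/t\}$, and define
\begin{equation}\label{contour}
T_t^h=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\,\cR_h(\lambda)\,d\lambda .
\end{equation}
Then $\|\partial_t^kT_t^h\|_{L^2(\mu)\to L^2(\mu)}\le C(k,\kappa)t^{-k}$, and $u=\partial_t^kT_t^h\phi$ belongs to $\cV$ and satisfies
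\begin{equation}\label{weak}
\langle(1+f)\partial_tu,v\rangle+\int\nabla v\cdot(A+B)\nabla u\,dx=0,\qquad v\in\cV .
\end{equation}
For real $h$, \eqref{contour} is the usual formula for an analytic semigroup:
\begin{equation}\label{PT}
P_{t,\theta+h}\,\phi=T_t^h\big((1+f)\phi\big).
\end{equation}
Transposing $A$ and $B$ transposes $T_t^h$ and leaves $\kappa$, $\|h\|$ and $\Lambda$ unchanged. This operation is time reversal.

\subsubsection{A key kernel estimate}

For $d\ge2$ and $R\ge2$, put $\cK_R=\{\Lambda\le R\}$ and $F_R=(\cK_R\times\cO)\cup(\cO\times\cK_R)$. Integrals over $\cO^2$ are taken with respect to $\mu\otimes\mu$. The following is proved in Section \ref{s4} and does not use \eqref{L}.

\begin{prop}\label{kernel}
For complex $\|h\|<c$, the operator $T_t^h$ has a kernel $q_t^h$ with respect to $\mu$, almost all of whose rows and columns lie in $L^2(\mu)$.
\begin{enumerate}
\item If $d=1$, then $\iint|q_t^h|\le C$ for an absolute constant $C$.
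\item If $d\ge2$, then $\iint_{F_R}|q_t^h|^2\le C(d,\kappa,t)R^{6d+2}$.
\end{enumerate}
Along complex lines, $h\mapsto q_t^h$ is holomorphic with values in $L^1(\cO^2)$ in the first case and in $L^2(F_R)$ in the second.
\end{prop}

The kernel $q_t=q_t^0$ is positive almost everywhere. Indeed, suppose that the semigroup $P_t^*$ leaves $L^2(E)$ invariant. Then $P_t^*1_E\le1_E$, with equality because $\mu$ is invariant. So $1_E\in\cV$ has zero energy, and $\mu(E)\in\{0,1\}$. A positive analytic semigroup with no non-trivial invariant $L^2(E)$ maps every non-zero $u\ge0$ to an a.e.\ positive function, at every $t>0$ \cite[Theorem 2.9]{ouhabaz}. Now use $q_t(x,\cdot)=P_{t/2}^*q_{t/2}(x,\cdot)$. The argument applies at every point of $\Theta$, so $q_t^h>0$ a.e.\ for each real $h$.

\subsubsection{The first derivative}

Fix $h\in\mathbb H$. Let $\dot T_t$ and $\dot q_t$ be the derivatives of $T_t^{zh}$ and $q_t^{zh}$ at $z=0$. They are linear in $h$. For $u\in\operatorname{Dom}\cL^*$ and $\phi\in L^2(\mu)$, we claim that
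\begin{equation}\label{duhamel}
\langle u,\dot T_t\phi\rangle=-\langle u,fP_t\phi\rangle-\int_0^t\langle\partial_sP_s^*u,fP_{t-s}\phi\rangle\,ds-\int_0^t\!\!\int\nabla P_s^*u\cdot B\nabla P_{t-s}\phi\,dx\,ds .
\end{equation}
We have $\int_0^\infty\!\int|\nabla P_s\phi|_S^2\,dx\,ds\le\frac12\|\phi\|_2^2$, and likewise for $P^*_s$. So both sides are continuous in $t>0$ and grow at most linearly. The Laplace transform of $T_t^{\epsilon h}$ is $\cR_{\epsilon h}(\lambda)$, and Cauchy's estimate allows us to differentiate this identity in $\epsilon$. With $\cR=\cR_0(\lambda)$, the left side thus has Laplace transform
\[
-\lambda\langle\cR^*u,f\cR\phi\rangle-\int\nabla\cR^*u\cdot B\nabla\cR\phi\,dx .
\]
So does the right side, since $\partial_sP_s^*u$ has transform $\lambda\cR^*u-u$. This proves \eqref{duhamel}.

\subsection{Square roots of holomorphic families}

\begin{lem}\label{root}
Let $z\mapsto r_z\in L^1(\nu)$ be holomorphic on $|z|<1$ with $\|r_z\|_1\le M$. Suppose that $r_\epsilon>0$ a.e.\ for each real $\epsilon$. Then $\epsilon\mapsto\sqrt{r_\epsilon}\in L^2(\nu)$ has the derivative $r_0'/(2\sqrt{r_0})$ at $0$, and its norm is at most $C\sqrt M$ for an absolute constant $C$.
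\end{lem}

\begin{proof}
Write $r_z=\sum_ka_kz^k$, so that $\|a_k\|_1\le M$. The function $D=4\sum_k(1+k^2)2^{-k}|a_k|$ has integral at most $CM$. At almost every point the series converges on $[-\frac12,\frac12]$, where $0\le r_\epsilon\le D$ and $|r_\epsilon''|\le D$. For $|\epsilon|\le\frac14$ and $0<\eta\le\frac14$, Taylor's formula gives
\[
0\le r_\epsilon-\eta|r_\epsilon'|+\eta^2D/2 .
\]
Taking $\eta=\frac14\sqrt{r_\epsilon/D}$, or $\eta\to0$ if $r_\epsilon=0$, we get Glaeser's inequality $|r'_\epsilon|\le5\sqrt{r_\epsilon D}$. Hence $|\sqrt{r_\epsilon}-\sqrt{r_0}|\le3|\epsilon|\sqrt D$ for $|\epsilon|\le\frac14$. Since $r_0>0$, the difference quotients converge almost everywhere, and dominated convergence applies.
\end{proof}

\subsection{An entropy estimate}

For a probability density $w$ with respect to $\mu$, let $\Ent(w)=\int w\log w\,d\mu\ge0$. The next lemma is a linearised, dual form of the estimate in \cite{brs}. Its proof uses semigroup interpolation as in \cite{bgl}.

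\begin{lem}\label{ent}
For a probability density $w\in L^2(\mu)$, a bounded real $\phi$ and $t>0$,
\begin{align}
\Big|\int_0^t\!\!\int\nabla P_s^*w\cdot B\nabla P_{t-s}\phi\,dx\,ds\Big|^2&\le\tfrac12\|B\|_S^2\,\Ent(w)\,\langle P_t^*w,\phi^2\rangle,\label{e1}\\
t^2\,\langle\partial_tP_t^*w,\phi\rangle^2&\le\tfrac12\kappa^2\,\Ent(w)\,\langle P_t^*w,\phi^2\rangle.\label{e2}
\end{align}
\end{lem}

\begin{proof}
Both sides of \eqref{e1} are continuous in $w\in L^2(\mu)$, so we may assume that $w$ is bounded above and away from zero. Put $w_s=P_s^*w$ and $\phi_s=P_{t-s}\phi$. For $0<s<t$ these lie in the algebra $\cV\cap L^\infty$, and
\begin{align*}
\frac d{ds}\Ent(w_s)&=-\cE(\log w_s,w_s)=-\int\frac{|\nabla w_s|_S^2}{w_s}\,dx,\\
\frac d{ds}\langle w_s,\phi_s^2\rangle&=-\cE(\phi_s^2,w_s)+2\cE(\phi_s,w_s\phi_s)=2\int w_s|\nabla\phi_s|_S^2\,dx .
\end{align*}
Integration in $s$ and the Cauchy--Schwarz inequality give \eqref{e1}. For $B=A$, the inner integral in \eqref{e1} equals $-\langle\partial_tP_t^*w,\phi\rangle$ for every $s$, which gives \eqref{e2}.
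\end{proof}

\begin{lem}\label{fisher}
Let $e(x)=\Ent(q_{\Delta/4}(x,\cdot))$ and $e^*(x)=\Ent(q_{\Delta/4}(\cdot,x))$. There is an absolute constant $C$ such that, for all $h\in\mathbb H$ and all Borel sets $E\subseteq\cO$,
\[
\iint_{E\times E}\frac{\dot q_\Delta^2}{q_\Delta}\le C\kappa^2\|h\|^2\int_E(1+e+e^*)\,d\mu .
\]
\end{lem}

\begin{proof}
Let $\tau=\Delta/2$. By \eqref{PT}, $T_\Delta^{\epsilon h}=T_\tau^{\epsilon h}(1+\epsilon f)T_\tau^{\epsilon h}$, and so
\[
\dot T_\Delta=P_\tau\dot T_\tau+P_\tau fP_\tau+\dot T_\tau P_\tau .
\]
Write $\dot q_\Delta=k_1+k_2+k_3$ for the corresponding kernels. Clearly $|k_2|\le\|h\|q_\Delta$.

For $k_1$, fix $x$ outside a null set. Put $w=q_{\tau/2}(x,\cdot)$ and $u=P_{\tau/2}^*w=q_\tau(x,\cdot)$. Then $u\in\operatorname{Dom}\cL^*$, $\Ent(u)\le e(x)$, and $\langle k_1(x,\cdot),\phi\rangle=\langle u,\dot T_\tau\phi\rangle$. For bounded real $\phi$, let $N^2=\langle q_\Delta(x,\cdot),\phi^2\rangle$. Jensen's inequality gives
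\[
\langle P_s^*u,(P_{\tau-s}\phi)^2\rangle\le N^2,\qquad0\le s\le\tau .
\]
We bound the three terms of \eqref{duhamel} with $t=\tau$. The first is at most $\|h\|N$. For the second, apply \eqref{e2} to $w$ at time $\tau/2+s$, with the test function $fP_{\tau-s}\phi$. This gives the bound
\[
\kappa\sqrt{e(x)}\,\|h\|N\int_0^\tau\frac{ds}{\tau/2+s}=\kappa\log3\,\sqrt{e(x)}\,\|h\|N .
\]
The third is at most $\sqrt{e(x)}\,\|h\|N$, by \eqref{e1} applied to $u$. By duality,
\[
\int\frac{k_1(x,y)^2}{q_\Delta(x,y)}\,\mu(dy)\le C\kappa^2\|h\|^2(1+e(x)).
\]
Time reversal turns $k_3$ into $k_1$. Hence the integral of $k_3^2/q_\Delta$ in $x$ obeys the same bound with $e^*(y)$. Integrate the first bound over $x\in E$ and the second over $y\in E$.
\end{proof}

\subsection{Proof of Theorem \ref{dqm}}

For real $h$, put $\Psi(h)=(q_\Delta^h)^{1/2}\in L^2(\cO^2)$. We show that $\Psi$ is Lipschitz on the ball $\|h\|\le c/2$ and has the directional derivative $\dot q_\Delta/(2\sqrt{q_\Delta})$ at $0$. By \eqref{PT}, $\sqrt{p_{\theta+h}}=\sqrt{1+f(y)}\,\Psi(h)$. The asserted convergence then follows, with
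\begin{equation}\label{score}
\dot\ell h(x,y)=f(y)+\frac{\dot q_\Delta(x,y)}{q_\Delta(x,y)} .
\end{equation}
Let $h'=(f',B')$ be real with $\|h'\|\le c/2$. The family $z\mapsto q_\Delta^{h'+zh}$ is holomorphic for $|z|<c/(2\|h\|)$. Denote its derivative at $0$ by $\dot q^{h'}_\Delta$.

\emph{1. The case $d=1$.} By Proposition \ref{kernel} and Lemma \ref{root}, $\Psi$ has a derivative at $h'$ in the direction $h$, of norm at most $C\|h\|$ with $C$ absolute. This proves all claims for $d=1$.

\emph{2. A uniform tail bound for $d\ge2$.} In Steps 2 and 3, constants may depend on $d$, $\kappa$ and $\Delta$. Let $Z=\int(1+f')d\mu\in[\frac12,2]$ and $\theta'=Z^{-1}(\theta+h')$. The sector constant of $\theta'$ is at most $3\kappa$. We have $\theta+h'+\epsilon h=Z(\theta'+\epsilon\tilde h)$ with $\tilde h=(f/(1+f'),B/Z)$, and the norm of $\tilde h$ at $\theta'$ is at most $2\|h\|$. Along this line, the kernels defined from the base point $\theta'$ are $Zq_t^{h'+\epsilon h}$.

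Let $e'$ be the function $e$ of Lemma \ref{fisher} at $\theta'$, and let $m(x)=\|q^{h'}_{\Delta/4}(x,\cdot)\|^2_{L^2(\mu)}$. Jensen's inequality and $\log r\le\log L+r/L$ give
\[
e'\le\log(4m)\le(6d+3)\log\Lambda+4\Lambda^{-6d-3}m .
\]
Put $E_R=\cO\setminus\cK_R$. Applying Proposition \ref{kernel} on the sets $\{2^jR<\Lambda\le2^{j+1}R\}$, $j\ge0$, we find $\int_{E_R}\Lambda^{-6d-3}m\,d\mu\le C/R$. The same holds after time reversal. Lemma \ref{fisher} at $\theta'$ now yields
\begin{equation}\label{tail}
\iint_{E_R\times E_R}\frac{(\dot q_\Delta^{h'})^2}{q_\Delta^{h'}}\le\eta(R)^2\|h\|^2,\qquad\eta(R)^2=C\Big(\int_{E_R}\log\Lambda\,d\mu+\frac1R\Big),
\end{equation}
uniformly in $h'$. By \eqref{L}, $\eta(R)\to0$.

\emph{3. Conclusion for $d\ge2$.} On each $F_{R'}$, Proposition \ref{kernel} and Lemma \ref{root} show that $\Psi$ is Lipschitz on the ball, with directional derivatives $\dot q_\Delta^{h'}/(2(q_\Delta^{h'})^{1/2})$. Apply the mean value inequality in $L^2(F_{R'}\cap E_R^2)$, use \eqref{tail}, and let $R'\to\infty$. For $h_1,h_2$ in the ball this gives
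\[
\|\Psi(h_1)-\Psi(h_2)\|_{L^2(E_R^2)}\le\tfrac12\eta(R)\|h_1-h_2\| .
\]
Since $E_R^2$ is the complement of $F_R$, the map $\Psi$ is Lipschitz into $L^2(\cO^2)$, and
\[
\limsup_{\epsilon\to0}\Big\|\frac{\Psi(\epsilon h)-\Psi(0)}\epsilon-\frac{\dot q_\Delta}{2\sqrt{q_\Delta}}\Big\|_{L^2(\cO^2)}\le\eta(R)\|h\| .
\]
Let $R\to\infty$. The bound on $\dot\ell h$ follows from Lemma \ref{fisher} with $E=\cO$, because $\int e\,d\mu=\int e^*d\mu=\mathcal I$. This integral is finite by the bound on $e'$ in Step 2 with $h'=0$. \qed

\subsection{Proofs of Propositions \ref{drift} and \ref{inj}}

\begin{proof}[Proof of Proposition \ref{drift}]
Let $P'_t$ and $\cE'$ belong to $e^g\theta$. Suppose first that $g$ is bounded, so that both forms have domain $\cV$. Let $u\ge0$ be bounded, and let $\phi$ be bounded above and away from zero. With $u_s=P_s^*u$ and $\phi_s=P'_{\Delta-s}\phi$,
\begin{align*}
\frac d{ds}\langle u_s,\log\phi_s\rangle&=-\cE(\log\phi_s,u_s)+\cE'(\phi_s,e^{-g}u_s/\phi_s)\\
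&=-\int u_s\big(|\nabla\log\phi_s|_S^2+\nabla g\cdot A\nabla\log\phi_s\big)dx\le\frac{\kappa^2}4\int u_s|\nabla g|_S^2\,dx .
\end{align*}
Take $u=1_{E_j}$ and $\phi=\phi_j$, where $(E_j)$ is a finite partition of $\cO$. Integrate in $s$, sum over $j$, and use $P_s^*1=1$ and $\log r\le r-1$. This gives
\begin{equation}\label{dv}
\sum_j\big\langle1_{E_j},\ P_\Delta\log\phi_j-P'_\Delta\phi_j+1\big\rangle\le\tfrac14\kappa^2\Delta\,\cE(g).
\end{equation}
A general $g$ is bounded on each set $\cO_m$ of Lemma \ref{exh} below. So \eqref{dv} holds for the two parameters restricted to $\cO_m$. It passes to the limit by that lemma, as the integrands are uniformly bounded and $\mu$ is finite.

The supremum of the left side of \eqref{dv} dominates the Kullback--Leibler divergence of $Q$ from $p_{e^g\theta}\,\mu\otimes\mu$ on every finite product partition. Hence it dominates the divergence itself, and therefore the squared Hellinger distance.
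\end{proof}

\begin{proof}[Proof of Proposition \ref{inj}]
The direction $(1,A)$ only rescales $\theta$, so its score is zero. Conversely, let $\dot\ell h=0$. The kernels $q_\Delta$ and $\dot q_\Delta$ are symmetric, so \eqref{score} shows that $f$ is constant. Subtracting a multiple of $(1,A)$, we may assume $f=0$.

Let $\cR=(1-\cL)^{-1}$, and define a bounded operator $M$ by $\langle u,M\phi\rangle=\int\nabla\cR u\cdot B\nabla\cR\phi\,dx$. By \eqref{duhamel}, $\int_0^\Delta P_sMP_{\Delta-s}\,ds=0$. Test this on the pairs $(\cL u,\phi)$ and $(u,\cL\phi)$ and subtract, to get $P_\Delta M=MP_\Delta$. Then $M$ commutes with every $P_s=P_\Delta^{s/\Delta}$. Thus $\Delta P_\Delta M=0$, and $M=0$.

The range of $\cR$ is dense in $\cV$, so $\int\nabla\bar u\cdot B\nabla u\,dx=0$ for all $u\in\cV$. For $d=1$, take $u'=1_E/A$ with $E$ relatively compact. For $d\ge2$, take $u=\chi e^{ir\xi\cdot x}$ with $\chi\in C_c^\infty$ and let $r\to\infty$. In both cases $B=0$.
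\end{proof}

\section{Analysis of $\cR_h(\lambda)$ and $T_t^h$}\label{s4}

This section proves Proposition \ref{kernel}. Throughout, $h$ is complex with $\|h\|<c$, and $\lambda$ and $\omega$ are as in \eqref{sector}.

\subsection{Exhaustion of the state space}

Let $\cO_m\uparrow\cO$ be compact intervals if $d=1$, and relatively compact connected open sets if $d\ge2$. A superscript $m$ refers to the parameter restricted to $\cO_m$, without renormalisation.

\begin{lem}\label{exh}
For $\phi\in L^2(\mu)$ and each $j$, $P_t^m\phi\to P_t\phi$ weakly in $L^2(\cO_j,\mu)$. If $d=1$, then $(\cR^m_h(\lambda)\delta_y)(x)\to(\cR_h(\lambda)\delta_y)(x)$ for all $x,y\in\cO$.
\end{lem}

\begin{proof}
For $d=1$, point evaluations are continuous on $\cV$, because $|u(x)-u(y)|^2\le\|u\|_\cV^2\,|\int_x^y1/A|$. Let $u_m$ be $\cR_h^m(\lambda)\phi$ or $\cR_h^m(\lambda)\delta_y$. The norms $\|u_m\|_{\cV(\cO_m)}$ are bounded. So every subsequence has a further subsequence converging weakly in each $\cV(\cO_j)$ to some $u\in\cV$. Test \eqref{res} on $\cO_m$ with the restriction of any $v\in\cV$. The contribution of $\cO_m\setminus\cO_j$ tends to zero as $j\to\infty$, uniformly in $m$, by the Cauchy--Schwarz inequality. Thus $u$ solves \eqref{res} on $\cO$, and the whole sequence converges. The claim for $P_t^m$ follows by dominated convergence in \eqref{contour}.
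\end{proof}

\subsection{The Green function in one dimension}

\begin{lem}\label{green}
Let $d=1$ and $G_\lambda(x,y)=(\cR_h(\lambda)\delta_y)(x)$. Then
\[
\iint|G_\lambda|\le\frac{2\mu(\cO)}{c^2|\lambda|}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{exh} and Fatou's lemma, we may assume $\cO=[l,r]$. Put $\nu=\omega\lambda(1+f)\mu$ and $\alpha=\omega(A+B)$. By \eqref{sector}, $\Re\nu\ge c|\lambda|\mu$ and $\Re\alpha\ge cA$. Also $|\alpha|\le2A$.

\emph{1. A formula for $G_\lambda$.} Picard iteration solves the Volterra system
\[
\psi(x)=1+\int_l^x\frac J\alpha\,dz,\qquad J(x)=\int_{[l,x]}\psi\,d\nu .
\]
Let $H=\Re(J\bar\psi)$. Integration by parts gives
\begin{equation}\label{dH}
dH=|\psi|^2d(\Re\nu)+|\psi'|^2\Re\alpha\,dx\ \ge\ c|\lambda||\psi|^2d\mu+cA|\psi'|^2dx,
\end{equation}
with $H(l-)=0$. Since $\mu$ has full support, $H>0$ on $(l,r]$. Hence $\psi$ has no zero and $J(r)\ne0$. We claim that
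\begin{equation}\label{G}
G_\lambda(x,y)=\omega\,\psi(x)\psi(y)\Big(\int_{x\vee y}^r\frac{dz}{\alpha\psi^2}+\frac1{J(r)\psi(r)}\Big).
\end{equation}
Indeed, write the right side as $\omega u(x)$. Differentiation shows that $\alpha u'$ equals $\int_{[l,x]}u\,d\nu-1_{\{x\ge y\}}$ almost everywhere, and that this expression vanishes at $x=r$. Integrating by parts gives $\int uv\,d\nu+\int\alpha u'v'dx=v(y)$, which is \eqref{res}.

Put $F(x)=|\lambda|\int_{[l,x]}|\psi|\,d\mu$. We have $H\le|J\psi|$ everywhere and $J=\alpha\psi'$ almost everywhere. So \eqref{G} and Fubini's theorem give
\begin{equation}\label{GF}
|\lambda|^2\iint|G_\lambda|\le\int_l^r\frac{F^2}{|\alpha||\psi|^2}\,dz+\frac{F(r)^2}{H(r)}\le2\int_l^r\frac{F^2}{H^2}A|\psi'|^2dz+\frac{F(r)^2}{H(r)} .
\end{equation}

\emph{2. A Hardy-type inequality.} For $\eta>0$ let $\gamma=F/(H+\eta)$ and $V=F^2/(H+\eta)$, with $V(l-)=0$. Off the atoms of $\mu$, the chain rule and \eqref{dH} give
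\begin{align*}
dV=2\gamma\,dF-\gamma^2dH&\le\big(2\gamma|\psi|-c\gamma^2|\psi|^2\big)|\lambda|\,d\mu-c\gamma^2A|\psi'|^2dx\\
&\le c^{-1}|\lambda|\,d\mu-c\gamma^2A|\psi'|^2dx .
\end{align*}
At an atom $x$, use $(a+a')^2/(b+b')\le a^2/b+a'^2/b'$. The jump of $V$ is then at most the squared jump of $F$ divided by the jump of $H$, which is at most $c^{-1}|\lambda|\mu\{x\}$. Integrating over $[l,r]$ and letting $\eta\downarrow0$, we obtain
\[
\frac{F(r)^2}{H(r)}+c\int_l^r\frac{F^2}{H^2}A|\psi'|^2dz\le\frac{|\lambda|\mu(\cO)}c .
\]
Together with \eqref{GF}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel} for $d=1$]
The operator $T_t^h$ is bounded from $\cV^*$ to $\cV$ and equals its transpose. So it has the continuous symmetric kernel $q_t^h(x,y)=(T_t^h\delta_y)(x)$, whose rows lie in $\cV$ and which is holomorphic in $h$ at each point. By \eqref{contour} and Lemma \ref{green},
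\[
\iint|q_t^h|\le\frac1{\pi c^2}\int_{\Gamma_t}|e^{\lambda t}|\frac{|d\lambda|}{|\lambda|},
\]
and the right side does not depend on $t$. Cauchy's formula and Fubini's theorem bound the Taylor coefficients in $L^1$, which gives holomorphy in $L^1$.
\end{proof}

\subsection{Local Hilbert--Schmidt estimates}

\begin{proof}[Proof of Proposition \ref{kernel} for $d\ge2$]
Constants depend only on $d$, $\kappa$ and $t$. Fix $x_0\in\cK_R$ and let $\mathsf B_j=\mathsf B(x_0,(1+j/d)/(2R))$ for $0\le j\le d$. Norms on these balls refer to Lebesgue measure. For $j<d$, choose a Lipschitz function $0\le\chi\le1$ equal to $1$ on $\mathsf B_j$ and to $0$ off $\mathsf B_{j+1}$, with $|\nabla\chi|\le2dR$. Taking $v=\chi^2\bar u$ in \eqref{weak} and passing to real parts gives
\[
\frac12\int\chi^2|\nabla u|_S^2dx\le(2\kappa+1)\int\chi|\nabla u|_S\,|u|\,|\nabla\chi|_S\,dx+2\int\chi^2|u||\partial_tu|\,d\mu .
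\]
By the definition of $\cK_R$, it follows that
\begin{equation}\label{cacc}
\|u\|_{H^1(\mathsf B_j)}\le CR^2\big(\|u\|_{L^2(\mathsf B_{j+1})}+\|\partial_tu\|_{L^2(\mathsf B_{j+1})}\big).
\end{equation}

For $k\le j$, let $Y_{j,k}:L^2(\mu)\to L^2(\mathsf B_j)$ map $\phi$ to the restriction of $\partial_t^kT_t^h\phi$. By \eqref{cacc}, $Y_{j,k}$ is the composition of three maps: the pair $(Y_{j+1,k},Y_{j+1,k+1})$, an operator of norm at most $CR^2$ from its closed range into $H^1(\mathsf B_j)$, and the embedding $H^1(\mathsf B_j)\to L^2(\mathsf B_j)$. On a ball of radius at most one, the $i$-th singular value of this embedding is at most $Ci^{-1/d}$, by Weyl's law. So its Schatten norm $\|\cdot\|_{\mathfrak S_{2d}}$ is at most $C$. With $p_j=2d/(d-j)$, H\"older's inequality for Schatten norms gives
\[
\|Y_{j,k}\|_{\mathfrak S_{p_j}}\le CR^2\big(\|Y_{j+1,k}\|_{\mathfrak S_{p_{j+1}}}+\|Y_{j+1,k+1}\|_{\mathfrak S_{p_{j+1}}}\big).
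\]
Here $p_d=\infty$ stands for the operator norm, and $\|Y_{d,k}\|\le CR^{1/2}$. Since $p_0=2$, iteration bounds the Hilbert--Schmidt norm of $Y_{0,0}$ by $CR^{2d+1/2}$.

Thus $T_t^h$ has a kernel on $\mathsf B_0\times\cO$, with $\iint_{\mathsf B_0\times\cO}|q_t^h|^2\le CR^{4d+2}$. The set $\cK_R\subset\{|x|\le R\}$ is covered by $CR^{2d}$ such balls, which gives the bound on $\cK_R\times\cO$. Time reversal gives it on $\cO\times\cK_R$. Finally, $q_t^h$ is bounded in $L^2$ of each of these two sets and is holomorphic when tested against product functions. It is therefore holomorphic in $L^2(F_R)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s5}

Write $X_{[l]}$ for the $l$-th observation, and $\E_t$ for expectation under sampling step $t$. Constants may depend on $d$ and $\Delta$. In both examples we find, for arbitrarily large $v$, statistics $U_n$ and a number $m_v$ with $|m_v|\ge v/C$ such that
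\begin{equation}\label{test}
\limsup_n\E_\Delta|U_n|\le C\sqrt v,\qquad\limsup_n\E_{\Delta_n}|U_n-m_v|\le C\sqrt v .
\end{equation}
By Markov's inequality, the test $|U_n|>|m_v|/2$ then has asymptotic errors $O(v^{-1/2})$, which proves the theorem.

We will use the following law of large numbers. For reversible $\theta\in\Theta$ and $\psi\in L^2(\mu)$, the average $n^{-1}\sum_l\psi(X_{[l-1]})$ tends to $\int\psi\,d\mu$ in mean square under the steps $\Delta_n$. Indeed, for centred $\psi$ the spectral theorem gives $0\le\langle\psi,P_{l\Delta_n}\psi\rangle\le\langle\psi,P_{l\Delta}\psi\rangle\to0$ as $l\to\infty$.

\subsection{A reversible example for $d\ge3$}

We build into the cube a sequence of slabs in which the diffusion imitates random walks on hypercubes of growing dimension. Imitating a graph Laplacian in dimension at least three is an idea of Colin de Verdi\`ere \cite{cdv}. We need a quantitative version.

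\emph{1. Construction.} For $k\ge1$, put
\[
w=2^{-k},\qquad N=k2^k,\qquad m=2^{N-1},\qquad\delta=\delta_k=2^{-6N},
\]
and consider the slab $\{w<x_3<2w\}$ of $(0,1)^d$. Let $I_i=(\frac{i-1}m+\delta,\frac im-\delta)$ for $i\le m$, with common length $\ell\ge1/(2m)$. Number the even vertices of $\{-1,1\}^N$ from $1$ to $m$, and likewise the odd vertices. Give the $i$-th even vertex and the $j$-th odd vertex, respectively, the \emph{rooms}
\[
\{x_1\in I_i,\ w+\delta<x_3<\tfrac32w-\delta\},\qquad\{x_2\in I_j,\ \tfrac32w+\delta<x_3<2w-\delta\}.
\]
Each room has volume $V=\ell(w/2-2\delta)$. If the two vertices are adjacent, join their rooms by the \emph{passage} $\{x_1\in I_i,\ x_2\in I_j,\ |x_3-\frac32w|\le\delta\}$. Set $\alpha=1/\delta$ in the rooms, $\alpha=V\delta/\ell^2$ in the passages, and $\alpha=\delta^3$ in the rest of the slab.

On the $k$-th slab we have $\delta_k^3\le\alpha\le\delta_k^{-1}$. Hence $\Lambda(x)\le\max(\delta_{k+1}^{-3},\sqrt d,1/\operatorname{dist}(x,\partial\cO))$ there. Since $\sum_k2^{-k}(k2^k)^p<\infty$ for $p<1$, the claimed moments are finite.

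\emph{2. Approximate eigenfunctions.} Fix $k$. Let $J\subset\{1,\dots,N\}$ have one or two elements, and write $\xi_J=\prod_{i\in J}\xi_i$. Let $u_J$ equal $\xi_J$ in the room of the vertex $\xi$, interpolate linearly in $x_3$ across the passages, and vanish off the slab. Two points of these sets at distance less than $\delta$ lie in the same set, or in a room and one of its passages. So $u_J$ is $(2/\delta)$-Lipschitz. Extend it to the cube with the same constant and with $|u_J|\le1$. We claim that
\begin{equation}\label{quasi}
\big|\cE(u_J,\phi)-|J|\langle u_J,\phi\rangle\big|\le C2^{-N}\qquad\text{whenever }\|\phi\|_\cV\le1 .
\end{equation}

The rooms contribute nothing to $\cE(u_J,\phi)$, and the set where $\alpha=\delta^3$ contributes $O(\sqrt\delta)$. The passage from $\xi$ to $\xi'$ contributes $\frac V2(\xi'_J-\xi_J)$ times the difference of the means of $\phi$ over its two end faces. The mean over an end face differs from the mean $\phi_\xi$ over the adjoining room by at most $(\ell^{-2}+V^{-1})\int_{\rm room}|\nabla\phi|$. To see this, first average in $x_3$ and then along the room. Every room has $N$ passages, and $\int_{\rm rooms}|\nabla\phi|\le\sqrt\delta$. Therefore, up to an error $O(Nm\sqrt\delta)$, $\cE(u_J,\phi)$ equals
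\[
\frac V2\sum_{\text{edges }\{\xi,\xi'\}}(\xi'_J-\xi_J)(\phi_{\xi'}-\phi_\xi)=|J|\,V\sum_\xi\xi_J\phi_\xi=|J|\int_{\rm rooms}u_J\phi\,dx .
\]
The part of the slab outside the rooms has volume at most $4m\delta$. This proves \eqref{quasi}.

If $\sigma_J$ is the spectral measure of $u_J$ for $-\cL$, then \eqref{quasi} says that $\int(\lambda-|J|)^2(1+\lambda)^{-1}d\sigma_J\le C4^{-N}$. The functions $e^{-\Delta\lambda}$ and $\lambda e^{-\Delta\lambda}$ are bounded and Lipschitz on $[0,\infty)$. Hence
\begin{equation}\label{eig}
\|P_\Delta u_J-e^{-\Delta|J|}u_J\|_2+\|\cL P_\Delta u_J+|J|e^{-\Delta|J|}u_J\|_2\le C2^{-N}.
\end{equation}

\emph{3. The test.} Write $u_i=u_{\{i\}}$ and
\[
U_n=\frac1{\sqrt n}\sum_{l=1}^n\sum_{i=1}^Nu_i(X_{[l-1]})\big(u_i(X_{[l]})-P_\Delta u_i(X_{[l-1]})\big).
\]
Under step $t$, the martingale part of $U_n$ has variance
\[
\sum_{i,j}\big\langle u_iu_j,\ P_t(u_iu_j)-P_tu_i\,P_tu_j\big\rangle,
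\]
which is continuous in $t$. Take $t=\Delta$. Each diagonal term is at most $w$. For $i\ne j$ we have $\|u_iu_j-u_{\{i,j\}}\|_2\le C2^{-N}$, so by \eqref{eig} each off-diagonal term is $O(2^{-N})$. The variance is thus at most $wN+C=k+C$.

Under step $\Delta$ the compensator of $U_n$ is zero. Under step $\Delta_n$ it is $n^{-1}\sum_l\psi_n(X_{[l-1]})$, where
\[
\psi_n=\sqrt n\sum_iu_i(P_{\Delta_n}-P_\Delta)u_i\longrightarrow\psi=\Delta\sum_iu_i\,\cL P_\Delta u_i\quad\text{in }L^2 .
\]
By \eqref{eig}, $\int\psi\,dx=-\Delta e^{-\Delta}k+O(1)$. So \eqref{test} holds with $v=k$ for all large $k$.

\subsection{A non-reversible example for $d=2$}

Here $S=\mu I$, so $\Lambda\le C(1+|x|)^4$ and \eqref{L} holds. The field $\mu(x)\,ix$ is smooth and divergence free, so it is generated by a smooth antisymmetric part of $A$.

By rotational symmetry, $X_t=e^{it}Z_t$, where $Z$ is the stationary reversible diffusion with parameter $(\mu,\mu I)$. Its drift is bounded, so $\E[|Z_t-Z_0|^2\mid Z_0]\le C$ for $t\le2\Delta$. Let $v=\int_{|x|\le R}|x|^2d\mu$, which tends to infinity with $R$, and put
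\[
U_n=\frac1{\sqrt n}\sum_{l=1}^n1_{\{|X_{[l-1]}|\le R\}}\Im\big(e^{-i\Delta}X_{[l]}\overline{X_{[l-1]}}\big).
\]
Under step $t$, write $z=Z_{(l-1)t}$ and $z'=Z_{lt}$. The $l$-th summand is $1_{\{|z|\le R\}}$ times
\[
\cos(t-\Delta)\Im\big((z'-z)\bar z\big)+\sin(t-\Delta)\Re\big((z'-z)\bar z\big)+\sin(t-\Delta)|z|^2 .
\]
The first terms are martingale differences, by reflection in the line through $0$ and $z$. They contribute at most $C\sqrt v$ to $U_n$ in $L^1$. The other two terms vanish for $t=\Delta$. For $t=\Delta_n$ we have $\sqrt n\sin(t-\Delta)\to\Delta$. The second terms then contribute at most $C\sqrt v$ in $L^1$, and the contribution of the third converges to $\Delta v$. So \eqref{test} holds with $m_v=\Delta v$. \qed

\end{document}
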